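\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}}

\begin{document}

\title[Small scale equidistribution for toral point scatterers]{A short proof of small scale equidistribution for toral point scatterers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Yesha's theorems on the mass of the new eigenfunctions of a toral point scatterer in shrinking balls. In two dimensions, a single average over pairs of lattice points gives equidistribution along a density one subsequence, to within a power of a logarithm of the Planck scale. In three dimensions, the same approach gives equidistribution of all the new eigenfunctions for radii $r>\lambda^{-1/4+\epsilon}$, and this exponent is optimal.
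\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

On a compact manifold with ergodic geodesic flow, the mass of most Laplace eigenfunctions becomes uniformly distributed as the eigenvalue $\lambda$ grows \cite{Shnirelman}. Berry's heuristics \cite{Berry} suggest that this uniformity should persist in shrinking balls, as long as the radius is large compared with the Planck scale $\lambda^{-1/2}$. Yesha \cite{Yesha} proved results of this kind for a point scatterer on $\T^d=\R^d/2\pi\Z^d$, $d=2,3$. Our purpose is to give a simpler proof of them.

\subsection{Small scale equidistribution}

For the unperturbed Laplacian on $\T^d$, Hezari and Rivi\`ere \cite{HR} treated polynomially small balls. Lester and Rudnick \cite{LR} reached the optimal range $r>\lambda^{-1/(2(d-1))+\epsilon}$, along a density one subsequence of any orthonormal eigenbasis. For $d=2$, Granville and Wigman \cite{GW} replaced $\lambda^\epsilon$ by a power of $\log\lambda$ for almost all eigenvalues.

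\subsection{Toral point scatterers}

A point scatterer is the Laplacian with a delta potential at a point $x_0$, a model studied in Quantum Chaos since the work of \v{S}eba \cite{Seba}. Its non-trivial self-adjoint realizations are indexed by $\phi\in(-\pi,\pi)$, see \cite{CdV}. Laplace eigenfunctions which vanish at $x_0$ are unaffected by the potential. The remaining, ``new'' eigenfunctions are normalized Green's functions $g_\lambda$, whose eigenvalues form a set $\Lambda=\Lambda_\phi$ interlacing with the Laplace spectrum. A subset of $\Lambda$ has \emph{density one} if it contains a proportion $1-o(1)$ of the elements of $\Lambda$ up to $X$, as $X\to\infty$.

Equidistribution of $|g_\lambda|^2$ in fixed sets is due to Rudnick and Uebersch\"ar \cite{RU} for $d=2$ (along a density one subset), and to Yesha \cite{Yesha1} for $d=3$ (along all of $\Lambda$). For shrinking balls, \cite[Theorems 1.1--1.3]{Yesha} give three ranges: $r>\lambda^{-1/2+\epsilon}$ along a density one subset for $d=2$; $r>\lambda^{-1/12+\epsilon}$ along all of $\Lambda$ for $d=3$; and $r>\lambda^{-1/6+\epsilon}$ along a density one subset for $d=3$. We know of no other proof of these theorems.

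\subsection{Statement of the main results}

We normalize $|g_\lambda|^2$ to have mean value $1$, and regard it as a periodic function on $\R^d$. Thus $B_r(x)$ denotes a Euclidean ball (a geodesic ball of the torus if $r\le\pi$), and $dy$ is Lebesgue measure.

\begin{thm}\label{thm:2d}
Suppose that $d=2$ and $\phi\in(-\pi,\pi)$. As $\lambda\to\infty$ in a suitable density one set $\Lambda'\subseteq\Lambda_\phi$,
\[
\sup_{\substack{r>\lambda^{-1/2}\log^8\lambda\\ x\in\T^2}}
\left|\frac{1}{\pi r^2}\int_{B_r(x)}|g_\lambda(y)|^2\,dy-1\right|\to0.
\]
\end{thm}

For each $\epsilon>0$ this range eventually contains all $r>\lambda^{-1/2+\epsilon}$, so we recover \cite[Theorem 1.1]{Yesha}. The next statement contains both \cite[Theorem 1.2]{Yesha} and \cite[Theorem 1.3]{Yesha}.

\begin{thm}\label{thm:3d}
Suppose that $d=3$, $\phi\in(-\pi,\pi)$ and $\epsilon>0$. As $\lambda\to\infty$ in $\Lambda_\phi$,
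\[
\sup_{\substack{r>\lambda^{-1/4+\epsilon}\\ x\in\T^3}}
\left|\frac{1}{\frac43\pi r^3}\int_{B_r(x)}|g_\lambda(y)|^2\,dy-1\right|\to0.
\]
\end{thm}

As in \cite{Yesha}, both proofs apply to any interlacing set $\Lambda$. Yesha asked whether the Planck scale can be reached for $d=3$. We check in \S\ref{sec:sharp} that it cannot: the exponent $1/4$ is optimal.

The argument in \cite{Yesha} truncates the Green's function to a thin shell $\bigl||\xi|^2-\lambda\bigr|<\lambda^\delta$.\footnote{In the arXiv version, to which our numbering refers, the truncation errors of Lemmas 3.3 and 4.2 are carried over to the normalized mass without division by the volume of the ball. Lemma \ref{lem:mass} below accounts for this factor.} For $d=2$ it then treats pairs of frequencies on a common circle by a theorem of Bourgain and Rudnick \cite{BR}, treats the other pairs separately, and ends with a diagonal argument. For $d=3$ it uses Beurling--Selberg polynomials and lattice points in spherical strips.

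We instead keep all frequencies with $|\xi|^2\le2\lambda$, so that the tail is removed by the triangle inequality. For $d=2$, all centres and radii are then controlled by one sum $E(\lambda)$ with no auxiliary parameters, and all pairs of frequencies in it are averaged together. The only arithmetic results we quote are the classical facts of \S\ref{sec:spectrum}.

Several ingredients are borrowed. The expansion of the mass over pairs of frequencies appears in \cite{GW,Yesha}, and the count of lattice points along lines in \cite{LR,Yesha}. The lower bounds for the norm of the Green's function follow \cite{RU,Yesha1}, and singling out the nearest sphere and its power of $4$ is an idea of \cite{Yesha1}. Counting close pairs on a sphere through representations of binary quadratic forms follows \cite{BRS,LR}.

\section{Point scatterers on the torus}

\subsection{The spectrum of the toral Laplacian}\label{sec:spectrum}

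Put $r_d(n)=\#\{\xi\in\Z^d:|\xi|^2=n\}$ and $\N_d=\{n:r_d(n)>0\}$. For $d=2$ we need only the following consequence of Landau's theorem \cite{Landau}:
\begin{equation}\label{eq:Landau}
\#\{n\in\N_2:n\le X\}\gg X/\sqrt{\log X}.
\end{equation}
For $d=3$, the three squares theorem shows that $\N_3$ contains all positive $n\equiv1,2\pmod4$, and Siegel's theorem \cite{Siegel}, with Gauss's formula for $r_3$, gives
\begin{equation}\label{eq:Siegel}
n^{1/2-\eta}\ll_\eta r_3(n)\ll_\eta n^{1/2+\eta}\qquad(n\in\N_3,\ 4\nmid n,\ \eta>0).
\end{equation}
If $\xi\in\Z^3$ and $4$ divides $|\xi|^2$, then $\xi\in2\Z^3$; in particular $r_3(4n)=r_3(n)$. We also use the bound $\tau(n)\ll_\eta n^\eta$ for the divisor function.

\subsection{The new eigenfunctions}

The set $\Lambda_\phi$ consists of the roots of
\begin{equation}\label{eq:secular}
\sum_{n\in\N_d}r_d(n)\left(\frac1{n-\lambda}-\frac{n}{n^2+1}\right)=c_0\tan\frac\phi2,
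\end{equation}
where $c_0>0$ is a constant (see \cite{RU,Yesha1}). There is exactly one root strictly between any two consecutive elements of $\N_d$. We discard the finitely many roots below $3$.

Let $\|\cdot\|$ be the $L^2$-norm for the uniform probability measure on $\T^d$. Then $g_\lambda=G_\lambda/\|G_\lambda\|$, where
\[
G_\lambda(y)=\sum_{\xi\in\Z^d}\frac{e^{i\langle y-x_0,\xi\rangle}}{|\xi|^2-\lambda},
\qquad
\|G_\lambda\|^2=\sum_{n\in\N_d}\frac{r_d(n)}{(n-\lambda)^2}.
\]
For $n\in\N_d$, the Fourier coefficients of $g_\lambda$ with $|\xi|^2=n$ have modulus
\begin{equation}\label{eq:an}
a_n:=\frac{1}{|n-\lambda|\,\|G_\lambda\|}\le r_d(n)^{-1/2}\le1.
\end{equation}

\subsection{An $L^2$-mass expansion}

For a ball $B$, write $\|f\|_B^2=\operatorname{vol}(B)^{-1}\int_B|f|^2\,dy$. Our theorems say that $\|g_\lambda\|_B\to1$, uniformly over the balls in question. The symbol $\sum'$ will denote summation over the pairs $\xi\ne\xi'$ in $\Z^d$ with $|\xi|^2,|\xi'|^2\le2\lambda$.

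\begin{lem}\label{lem:mass}
For $d=2,3$ and every ball $B$ of radius $r>0$,
\begin{equation}\label{eq:mass}
\bigl|\|g_\lambda\|_B-1\bigr|\ll
\frac{(1+r^{-d/2})\,\lambda^{d/4-1}}{\|G_\lambda\|}
+\sideset{}{'}\sum\frac{a_{|\xi|^2}\,a_{|\xi'|^2}}{1+(r|\xi-\xi'|)^{d-1}}.
\end{equation}
\end{lem}

\begin{proof}
Write $g_\lambda=f+h$, where $f$ consists of the frequencies with $|\xi|^2\le2\lambda$. By Parseval's identity,
\[
\|h\|^2\le\frac4{\|G_\lambda\|^2}\sum_{|\xi|^2>2\lambda}|\xi|^{-4}\ll\frac{\lambda^{d/2-2}}{\|G_\lambda\|^2}.
\]
Since $B$ meets $O(1+r^d)$ period cells, $\|h\|_B\ll(1+r^{-d/2})\|h\|$.

Let $\zeta\ne0$ and $t=r|\zeta|$. The average of $e^{i\langle y,\zeta\rangle}$ over $B$ is $O(1/(1+t^{d-1}))$: its modulus is at most $\min(1,2/t)$ for $d=2$, by the divergence theorem, and equals $3|\sin t-t\cos t|/t^3$ for $d=3$. Squaring out $f$ therefore gives
\[
\|f\|_B^2=\|f\|^2+O(S)=1-\|h\|^2+O(S),
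\]
where $S$ is the sum in \eqref{eq:mass}. By the triangle inequality, and since $\|h\|\le1$,
\[
\bigl|\|g_\lambda\|_B-1\bigr|\le\|h\|_B+\bigl|\|f\|_B^2-1\bigr|\ll(1+r^{-d/2})\|h\|+S.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:2d} ($d=2$)}

\subsection{Reduction to an average}

Set $w(t)=1/(1+|t|)$ and
\[
E(\lambda)=\sideset{}{'}\sum\frac{w(|\xi|^2-\lambda)\,w(|\xi'|^2-\lambda)}{|\xi-\xi'|}.
\]

\begin{prop}\label{prop:2d}
For $X\ge3$ we have $\sum_{\lambda\in\Lambda,\,\lambda\le X}E(\lambda)\ll X^{1/2}\log^4X$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:2d} assuming Proposition \ref{prop:2d}]
Take
\[
\Lambda'=\bigl\{\lambda\in\Lambda:\ \operatorname{dist}(\lambda,\N_2)\le\log\lambda,\ \ E(\lambda)\le\lambda^{-1/2}\log^5\lambda\bigr\}.
\]
Consider the elements of $\Lambda$ in $(\sqrt X,X]$. Any two which violate the first condition have an element of $\N_2$ between them, and so are more than $\log X$ apart. Those which violate the second have $E(\lambda)\gg X^{-1/2}\log^5X$. With Proposition \ref{prop:2d}, this shows that each condition fails $O(X/\log X)$ times. By \eqref{eq:Landau} and interlacing, $\Lambda'$ has density one.

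For $\lambda\in\Lambda'$ we have $\|G_\lambda\|\ge1/\log\lambda$, so \eqref{eq:an} gives $a_n\le(1+\log\lambda)\,w(n-\lambda)$. By Lemma \ref{lem:mass},
\[
\bigl|\|g_\lambda\|_B-1\bigr|
\ll\Bigl(1+\frac1r\Bigr)\frac{\log\lambda}{\sqrt\lambda}+\frac{\log^2\lambda}{r}\,E(\lambda)
\ll\Bigl(1+\frac1r\Bigr)\frac{\log^7\lambda}{\sqrt\lambda},
\]
which is $O(1/\log\lambda)$ for $r>\lambda^{-1/2}\log^8\lambda$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:2d}}

The inequality $1+|s-t|\le(1+|s|)+(1+|t|)$ can be written as
\[
w(s)w(t)\le w(s-t)\bigl(w(s)+w(t)\bigr).
\]
By interlacing, an interval of length one contains at most two elements of $\Lambda$. Hence
\[
\sum_{\lambda\le X}w(n-\lambda)\,w(m-\lambda)\ll w(n-m)\log X\qquad(0\le n,m\le2X).
\]
Given a pair $\xi\ne\xi'$ with $|\xi|^2,|\xi'|^2\le2X$, write $\xi+\xi'=v$ and $\xi-\xi'=j\zeta$, where $j\ge1$ and $\zeta\in\Z^2$ is primitive. The triple $(j,\zeta,v)$ determines the pair, and $j,|\zeta|,|v|\le R:=3\sqrt X$. Moreover, $w(|\xi|^2-|\xi'|^2)=w(j\langle\zeta,v\rangle)\le w(\langle\zeta,v\rangle)$. Therefore
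\[
\sum_{\lambda\le X}E(\lambda)\ll\log X\ \sum_{j\le R}\frac1j\ \sum_{\substack{|\zeta|\le R\\ \zeta\text{ primitive}}}\frac1{|\zeta|}\ \sum_{|v|\le R}w(\langle\zeta,v\rangle).
\]
The lattice points on a line $\langle\zeta,v\rangle=k$ are $|\zeta|$ apart, so at most $3R/|\zeta|$ of them have $|v|\le R$. Summing over the integers $|k|\le R^2$ shows that the innermost sum is $O(R|\zeta|^{-1}\log X)$. The remaining sums $\sum 1/j$ and $\sum|\zeta|^{-2}$ are each $O(\log X)$, and the total is $O(R\log^4X)$. \qed

\section{Proof of Theorem \ref{thm:3d} ($d=3$)}

\subsection{Reduction to a count of pairs}

Let
\[
A(n,m,k)=\#\{(\xi,\xi')\in\Z^3\times\Z^3:\ |\xi|^2=n,\ |\xi'|^2=m,\ |\xi-\xi'|^2=k\}.
\]
The following is a weak form of a classical bound of Venkov and Pall, often called Linnik's basic lemma (see \cite{Pall} and \cite[\S4]{EMV}). We prove it in \S\ref{sec:pairs}, by a method which goes back to Gauss \cite{Gauss}.

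\begin{prop}\label{prop:3d}
For integers $n,m\ge0$, $k\ge1$ and every $\eta>0$,
\[
A(n,m,k)\ll_\eta(1+nm)^\eta\gcd(n,m,k).
\]
\end{prop}

In this section, $U\lesssim V$ means that $U\ll_\eta\lambda^\eta V$ for every $\eta>0$.

\begin{proof}[Proof of Theorem \ref{thm:3d} assuming Proposition \ref{prop:3d}]
There is an integer $n\equiv1\pmod4$ with $|n-\lambda|\le2$, so $\|G_\lambda\|\gtrsim\lambda^{1/4}$ by \eqref{eq:Siegel}. The first term in \eqref{eq:mass} is thus $\lesssim\lambda^{-1/2}(1+r^{-2})$. The second term equals
\begin{equation}\label{eq:S}
\sum_{\substack{n,m\in\N_3\\ n,m\le2\lambda}}a_na_mI_r(n,m),
\qquad\text{where}\quad
I_r(n,m)=\sum_{1\le k\le8\lambda}\frac{A(n,m,k)}{1+r^2k}.
\end{equation}
Grouping terms by the value of the gcd, we see that
\begin{equation}\label{eq:gcd}
\sum_{1\le k\le8\lambda}\frac{\gcd(n,k)}{k}\ll\tau(n)\log\lambda\lesssim1\qquad(1\le n\le2\lambda).
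\end{equation}
Since $I_r$ is symmetric and $I_r(0,0)=0$, Proposition \ref{prop:3d} now gives
\begin{equation}\label{eq:I}
I_r(n,m)\lesssim r^{-2}\qquad(0\le n,m\le2\lambda,\ r>0).
\end{equation}

Let $N$ be an element of $\N_3$ nearest to $\lambda$, and write $N=Q^2N_1$, with $Q$ a power of $2$ and $4\nmid N_1$. The lattice points with $|\xi|^2=N$ all lie in $Q\Z^3$. Since $|n-N|\le2|n-\lambda|$ for $n\in\N_3$, we get from \eqref{eq:an} and \eqref{eq:Siegel} that
\[
a_n\lesssim\frac{\lambda^{-1/4}}{|n-N|}\quad(n\ne N),
\qquad
a_N\le r_3(N_1)^{-1/2}\lesssim Q^{1/2}\lambda^{-1/4}.
\]
We sort the terms of \eqref{eq:S} by how many of $n,m$ equal $N$.

\emph{Neither.} By \eqref{eq:I}, these terms contribute $\lesssim\lambda^{-1/2}r^{-2}$.

\emph{Both.} Dividing the vectors by $Q$ gives $I_r(N,N)=I_{Qr}(N_1,N_1)\lesssim(Qr)^{-2}$, so this term is also $\lesssim\lambda^{-1/2}r^{-2}$.

\emph{Exactly one.} If $A(N,m,k)\ne0$, then $k\equiv m\pmod Q$, because $\xi\in Q\Z^3$. Hence
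\[
I_r(N,m)\lesssim\gcd(N,m)\sum_{0\le j\le8\lambda}\frac1{1+r^2Qj}
\lesssim\gcd(N,m-N)\Bigl(1+\frac1{Qr^2}\Bigr).
\]
Summing over $m\ne N$ by \eqref{eq:gcd}, we obtain a contribution $\lesssim\lambda^{-1/2}(Q^{1/2}+r^{-2})$.

As $Q\le\sqrt{2\lambda}$, Lemma \ref{lem:mass} yields
\[
\bigl|\|g_\lambda\|_B-1\bigr|\lesssim\lambda^{-1/4}+\lambda^{-1/2}r^{-2}
\]
for every ball $B$ of radius $r$, and the theorem follows.
\end{proof}

\subsection{Proof of Proposition \ref{prop:3d}}\label{sec:pairs}

Put $\gamma=\gcd(n,m,k)$. All the pairs being counted have the same Gram matrix, with off-diagonal entry $b=\langle\xi,\xi'\rangle=(n+m-k)/2$ and determinant $D=nm-b^2=|\xi\times\xi'|^2$.

If $D=0$, then $(\xi,\xi')=(s\alpha,t\alpha)$ with $\alpha\in\Z^3$ and $s,t$ coprime. Here $|\alpha|^2=\gamma$, and $s,t$ are determined up to sign, so $A(n,m,k)\le4r_3(\gamma)\ll\gamma$. From now on let $D>0$.

We first count the \emph{primitive} pairs, namely those which extend to a basis $\xi,\xi',\omega$ of $\Z^3$. Put $\nu=\xi\times\xi'$, and choose the sign of $\omega$ so that $\langle\nu,\omega\rangle=1$. In this basis,
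\begin{equation}\label{eq:nu}
\nu=p\xi+q\xi'+D\omega,
\end{equation}
the last coefficient being found by pairing with $\nu$. After adding to $\omega$ an integer combination of $\xi$ and $\xi'$, we may assume that $0\le p,q<D$. If two pairs give the same $(p,q)$, then by \eqref{eq:nu} the rotation carrying one pair to the other carries one basis to the other. It is therefore one of the $24$ rotations preserving $\Z^3$.

To count the possible $(p,q)$, pair \eqref{eq:nu} with $\xi$, and also note that
\[
D^2|\xi\times\omega|^2=|\xi\times\nu-q\nu|^2=D(n+q^2).
\]
Doing the same with $\xi'$, we find that
\[
pn+qb\equiv0,\qquad q^2\equiv-n,\qquad pb+qm\equiv0,\qquad p^2\equiv-m\pmod D.
\]
Since $\langle\nu,\omega\rangle=1$, we have $\gcd(p,q,D)=1$, and hence $\gcd(n,m,D)=1$. Modulo a prime power dividing $D$, one of $n,m$ is thus a unit, say $n$. Then $q$ takes at most four values modulo that prime power, and $q$ determines $p$. So there are at most $\tau(D)^2$ choices of $(p,q)$, and at most $24\tau(D)^2$ primitive pairs.

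For a general pair, a suitable basis $(\alpha,\beta)$ of the integer points in its plane is a primitive pair with
\[
\xi=s\alpha,\qquad\xi'=t\alpha+j\beta,\qquad s,j\ge1,\quad0\le t<j.
\]
As $sj$ divides $D$, at most $\tau(D)^2$ values of $(s,j)$ occur. Fix one of them, which also fixes $|\alpha|^2=n/s^2$. The congruence $t|\alpha|^2\equiv b/s\pmod j$ leaves at most $e=\gcd(|\alpha|^2,j)$ values of $t$. Expanding $|\xi|^2$, $|\xi'|^2$ and $|\xi-\xi'|^2$ shows that $e$ divides $n$, $m$ and $k$, so $e\le\gamma$. Finally, $(s,j,t)$ determines the Gram matrix of $(\alpha,\beta)$, whose determinant divides $D$. The primitive case then gives $A(n,m,k)\le24\,\tau(D)^4\gamma$. \qed

\subsection{Optimality of the exponent}\label{sec:sharp}

This last observation is not needed for the proofs above. Fix $\phi$, and consider the $\lambda\in\Lambda_\phi$ lying in the intervals $(4j+1,4j+2)$, $j\ge1$. They form a positive proportion of $\Lambda_\phi$.

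\begin{prop}
Let $0<\epsilon<1/4$ and $r=\lambda^{-1/4-\epsilon}$. Along these eigenvalues, $\|g_\lambda\|_{B_r(x_0)}\to\infty$.
\end{prop}

\begin{proof}
With $N$ as before, isolate $r_3(N)/(N-\lambda)$ in \eqref{eq:secular}. The rest is $\lesssim\lambda^{1/2}$ in absolute value, since $r_3(n)\ll_\eta(1+n)^{1/2+\eta}$ and the bracket is $O(\lambda/n^2)$ for $n>2\lambda$. As $4\nmid N$, \eqref{eq:Siegel} gives $|N-\lambda|^{-1}\lesssim1$, and hence $\|G_\lambda\|^2\lesssim\lambda^{1/2}$.

Because $(-\Delta-\lambda)G_\lambda=(2\pi)^3\delta_{x_0}$, the mean of $G_\lambda$ over the sphere $|y-x_0|=s<\pi$ equals $2\pi^2\bigl(\cos(s\sqrt\lambda)+C\sin(s\sqrt\lambda)\bigr)/s$, for some real $C$ independent of $s$. By the Cauchy--Schwarz inequality,
\[
\int_{B_r(x_0)}|G_\lambda|^2\,dy\gg\int_0^r\bigl(\cos(s\sqrt\lambda)+C\sin(s\sqrt\lambda)\bigr)^2\,ds\gg r
\]
once $r\sqrt\lambda\ge\pi$. Thus $\|g_\lambda\|_{B_r(x_0)}^2\gtrsim\lambda^{-1/2}r^{-2}=\lambda^{2\epsilon}$.
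\end{proof}

\end{document}
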